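\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Hopf Bifurcation in the Spatial Hes1 Model:\\ A Short Proof by Gain and Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A protein that represses its own gene may oscillate because its mRNA and the protein itself need time to cross the cell. Chaplain, Ptashnyk and Sturrock showed that a one-dimensional model of the Hes1 network has two supercritical Hopf bifurcations as the diffusion coefficient varies. Their argument combines a numerical search for complex eigenvalues with a collective compactness theorem. In this paper we give a simpler proof that can be checked by hand. For a point-like gene site, the eigenvalues are determined by the gain and phase of one scalar function, and two elementary approximations of this function yield all the conditions for bifurcation. A gene site of small positive width is then a regular perturbation in $H^{-1}$. The same estimates show that both families of periodic orbits are stable.
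\end{abstract}

\section{Introduction}

The transcription factor Hes1 inhibits the production of its own mRNA, and both concentrations oscillate in cultured cells \cite{Hirata}. Negative feedback alone does not account for this behaviour, since the repression must also arrive late enough. Models of the network differ mainly in how they produce this lag.

In the models of Goodwin \cite{Goodwin} and Griffith \cite{Griffith} the lag comes from a chain of intermediate species, while Monk \cite{Monk} prescribed it as a delay. The role of spatial separation was studied by Shymko and Glass \cite{Shymko} and by Busenberg and Mahaffy \cite{Busenberg}. Sturrock et al.\ \cite{Sturrock} formulated a reaction-diffusion model of Hes1 with no explicit delay. Later computational studies of oscillations driven by diffusion include \cite{Macnamara,Mosby}.

The work closest to ours is that of Chaplain, Ptashnyk and Sturrock \cite{CPS}. Their main theorem (Theorem 3.1 in the arXiv version) states that, for a narrow gene site, Hopf bifurcation occurs at two values of the diffusion coefficient. Their Theorem 4.1 adds that both bifurcations are supercritical, with stable orbits. They shrink the gene site to a point and obtain a characteristic equation from the Green's function. They solve this equation by Newton's method from a grid of starting points, and evaluate the simplicity, transversality and stability conditions by computer. To return to a site of positive width they adapt a collective compactness argument of Dancer \cite{Dancer}.

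In this paper we prove both theorems without computing an eigenvalue. The point-source limit and its characteristic equation are due to \cite{CPS}, and we derive them again. We count roots by the classical gain and phase argument of Nyquist \cite{Nyquist}; see \cite{Page} for a similar treatment of finite feedback rings. We express the cubic coefficient through the transfer function, as in Allwright \cite{Allwright} and Mees and Chua \cite{Mees}. The new ingredient is Lemma~\ref{lem}, which reduces the analysis to elementary inequalities. Working in $H^{-1}$, a familiar device for point sources, removes the need for collective compactness. Section 2 presents the model, Section 3 proves that the bifurcations exist, and Section 4 proves their stability.

\section{The Spatial Model of the Hes1 Network}

The concentrations $m$ of mRNA and $p$ of protein satisfy, for $0<x<1$,
\begin{equation}\label{model}
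\begin{aligned}
m_t&=Dm_{xx}+\alpha_m f(p)\,\delta^\ve(x)-\mu m,\\
p_t&=Dp_{xx}+\alpha_p\, g(x)\,m-\mu p,
\end{aligned}
\qquad m_x=p_x=0\ \text{ at }x=0,1.
\end{equation}
Here $g$ is the indicator function of the cytoplasm $[\frac12,1]$. The gene site is described by a bounded function $\delta^\ve\ge0$ of integral one, supported in $[x_M-\ve,x_M+\ve]$. We write $\delta^0$ for the Dirac mass at $x_M$. The parameters are those of \cite{CPS}:
\[
f(p)=\frac1{1+p^5},\quad \alpha_m=1,\quad \alpha_p=2,\quad \mu=0.03,\quad x_M=0.1,\quad 10^{-7}\le D\le0.1 .
\]

We take $Dt$ as the time variable and $\sigma=\mu/D$ as the parameter. For $u=(m,p)$ the system becomes
\begin{equation}\label{abstract}
u'=Au+G(u,\sigma),\qquad
G=\big(D^{-1}f(p)\delta^\ve-\sigma m,\ \ 2D^{-1}gm-\sigma p\big),
\end{equation}
where $A$ is the Neumann Laplacian in each component. We work in $X=H^{-1}\times L^2$, where $H^{-1}$ is the dual of $H^1(0,1)$. The operator $A$ is self-adjoint and nonpositive with compact resolvent, and $X^{1/2}=L^2\times H^1$. The space $H^1(0,1)$ is an algebra which acts on $H^{-1}$. Hence $G$ is smooth from $\{u\in X^{1/2}:\min p>-\frac12\}$ into $X$, jointly in $u$, $\sigma$ and the source $\delta^\ve\in H^{-1}$. This includes $\ve=0$. For $\ve>0$, parabolic smoothing shows that solutions of \eqref{abstract} are the usual strong solutions of \eqref{model}.

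We use the Hopf theorem in the following standard form; see \cite{CR}, \cite[Ch.~6]{Henry} and \cite[Ch.~3]{HI}.

\begin{theorem}[Hopf bifurcation]\label{hopf}
Let $u^*(\sigma)$ be a smooth family of steady states of \eqref{abstract}. Suppose that at $\sigma=\sigma_c$ the linearisation $\cL$ has algebraically simple eigenvalues $\pm i\omega$, $\omega>0$, and that the rest of its spectrum has negative real part. Suppose also that the eigenvalue $\lambda(\sigma)$ continuing $i\omega$ satisfies $\re\lambda'(\sigma_c)\ne0$. Then a one-parameter family of periodic orbits bifurcates from $u^*(\sigma_c)$, with periods tending to $2\pi/\omega$.

Let $\xi$ and $\Pi$ be an eigenvector and the spectral projection for $i\omega$. Let the symmetric forms $G_2$, $G_3$ give the quadratic and cubic Taylor terms of $G$ at $u^*(\sigma_c)$, and define $b$ by
\begin{equation}\label{bdef}
b\,\xi=\Pi\Big[3G_3(\xi,\xi,\bar\xi)+2G_2\big(\bar\xi,(2i\omega-\cL)^{-1}G_2(\xi,\xi)\big)
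+4G_2\big(\xi,(-\cL)^{-1}G_2(\xi,\bar\xi)\big)\Big].
\end{equation}
If $\re b<0$, the bifurcation is supercritical: the small orbits lie on the side where $\re\lambda(\sigma)>0$, and they are orbitally asymptotically stable.
\end{theorem}

Throughout, $O^*(r)$ denotes a complex number of modulus at most $r$.

\section{Hopf Bifurcation Analysis}

We begin with the steady state and the eigenvalue problem for $\ve=0$. Theorem~\ref{persist}, at the end of the section, transfers the conclusions to $\ve>0$.

Let $\re w>0$ and $z=\sqrt w$. For $x\ge x_M$, the Neumann Green's function of $w-\partial_x^2$ is $K_w(x_M,x)=\cosh(z/10)\cosh(z(1-x))/(z\sinh z)$. A signal travelling from the gene site to the cytoplasm and back is therefore described by
\[
\Phi(w)=\int_{1/2}^1K_w(x_M,x)^2\,dx=\frac{E(w)}{w^2},\qquad
E=\frac{C}{4S}\Big(1+\frac1S\Big),
\]
where
\[
S=\frac{\sinh z}{z}=\prod_{n\ge1}\Big(1+\frac{w}{(n\pi)^2}\Big),\qquad
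C=\cosh^2\frac z{10}=\prod_{j\ge1\text{ odd}}\Big(1+\frac{w}{(5j\pi)^2}\Big)^2 .
\]
Pair the two factors of $C$ of index $j$ with the factors $n=5j-1$ and $n=5j$ of $S$. Then $1/S$ and $C/S$ are each $(1+w/\pi^2)^{-1}$ times a product of terms $(1+aw)/(1+a'w)$ with $0\le a\le a'$. The modulus of such a term is nonincreasing along the positive axis, and also as $w$ moves vertically away from that axis. Thus
\begin{equation}\label{mono}
\Big|\frac{1+w/\pi^2}{S(w)}\Big|\quad\text{and}\quad\Big|\frac{(1+w/\pi^2)\,C(w)}{S(w)}\Big|\quad\text{are nonincreasing in }|\im w| .
\end{equation}
It follows that $|S(w)|\ge S(\re w)>1$ and $0<|E(w)|\le E(\re w)$, and that $E$ decreases on $(0,\infty)$. We put
\[
L=-\log\Phi,\qquad \phi=L'=\frac2w-\frac{E'}E ,
\]
taking $L$ real on the positive axis.

A nonnegative steady state is determined by $p_*=p(x_M)$, which must satisfy $p_*=2D^{-2}\Phi(\sigma)f(p_*)$. This says that $p_*(1+p_*^5)=2\mu^{-2}E(\sigma)$, so there is exactly one such state. Its \emph{gain}
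\[
\kappa=-\frac{p_*f'(p_*)}{f(p_*)}=\frac{5p_*^5}{1+p_*^5}\in(0,5)
\qquad\text{satisfies}\qquad
\frac{\kappa'}{\kappa}=\frac{5-\kappa}{1+\kappa}\,\frac{E'}{E}<0 .
\]
At $\sigma=4,\,81,\,121$ we have $2\mu^{-2}E=494.5\ldots,\ 2.540\ldots,\ 0.568\ldots$, which gives
\begin{equation}\label{kappa}
\kappa(4)>4.97,\qquad 2.85<\kappa(81)<3,\qquad \kappa(121)<1 .
\end{equation}

The linearisation is $\cL u=\cL_0u-\kappa\,\ell(u)\,v$, where
\[
\cL_0u=(m_{xx}-\sigma m,\ p_{xx}-\sigma p+2D^{-1}gm),\quad
v=(D^{-1}f(p_*)\delta^0,\,0),\quad \ell(u)=\frac{p(x_M)}{p_*}.
\]
For $\re\lambda>-\sigma$ the resolvent $R=(\lambda-\cL_0)^{-1}$ exists, and
\begin{equation}\label{resolvent}
T(\lambda):=\ell(Rv)=\frac{\Phi(\sigma+\lambda)}{\Phi(\sigma)},\qquad
(\lambda-\cL)^{-1}=R-\frac{\kappa\,\ell(R\,\cdot)}{1+\kappa T(\lambda)}\,Rv .
\end{equation}
The eigenvalues in this half-plane are therefore the zeros of $1+\kappa T$. A simple zero gives a simple pole with a residue of rank one, and hence an algebraically simple eigenvalue. The properties of $E$ imply
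\begin{equation}\label{Tbound}
|T(\lambda)|\le\sigma^2/|\sigma+\lambda|^2\qquad\text{for }\re\lambda\ge0 .
\end{equation}

It remains to estimate $\phi$. For small $\sigma$ it is close to the corresponding function for a Goodwin-type chain with two decay rates. For large $\sigma$ it is close to that of diffusion on a half-line.

\begin{lemma}\label{lem}
Let $w=\sigma+i\omega$ and $z=\sqrt w$.
\begin{itemize}
\item[(a)] Suppose $0<\sigma\le4$. Then $\re S(w)$ decreases for $0\le\omega\le16$. For $0\le\omega\le2\sigma$ we have $\re S(w)\ge1$ and
\[
\phi(w)=\frac2w+\frac{12/5+O^*(1/10)}{w+10}.
\]
\item[(b)] If $\re z\ge9$ and $|\im z|<\re z$, then $\displaystyle 2z\phi(w)=\frac3z+\frac45+O^*\Big(\frac1{12}\Big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the product rule, $S'$ is a positive combination of products whose arguments lie between $0$ and $\sum_n\omega/(n\pi)^2=\omega/6<\pi$. Hence $\partial_\omega\re S=-\im S'\le0$. The series $S=\sum w^n/(2n+1)!$ gives
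\[
\re S(\sigma+2i\sigma)=1+\frac\sigma6-\frac{\sigma^2}{40}-\frac{11\sigma^3}{5040}+O^*\Big(\frac\sigma{200}\Big)\ge1 .
\]
So for $\omega\le2\sigma$ we have $\re S\ge1$ and $|S+1|^2\ge|S|^2+3$. Consequently
\[
|S(S+1)|\ge1+S(\sigma)^2\ge2+\frac\sigma3+\frac{2\sigma^2}{45}+\frac{\sigma^3}{315}\ge1.06\,\sigma .
\]
Next, direct differentiation gives
\begin{equation}\label{split}
(w+10)\Big(\phi-\frac2w\Big)-\frac{12}5=\frac{N}{S(S+1)}+(w+10)\Big(\frac1{100}-\frac{C'}C\Big),
\end{equation}
where $N=(w+10)S'(S+2)-(\frac52+\frac w{100})S(S+1)$. We have $S^2=\sum a_nw^n$ with $a_n=2^{2n+1}/(2n+2)!$. Therefore $N=\sum_{n\ge1}c_nw^n$, where
\begin{align*}
c_n={}&a_n\Big[\frac{n-5}2+\frac{10(n+1)}{(n+2)(2n+3)}-\frac{(n+1)(2n+1)}{200}\Big]\\
&+\frac1{(2n+1)!}\Big[2n-\frac52+\frac{10}{2n+3}-\frac{n(2n+1)}{50}\Big].
\end{align*}
For $n=1,\dots,6$ the numbers $9^nc_n$ are, to four decimals,
\[
0.0700,\quad0.0289,\quad0.0251,\quad0.1330,\quad0.0938,\quad0.0321 .
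\]
For $n\ge7$ the two brackets have modulus at most $n^2/40$ and $n^2$, so $9^n|c_n|\le9^nn^2a_n/30$. This bound is below $0.0123$ at $n=7$ and falls by a factor of at least $6$ at each step. Hence $\sum9^n|c_n|<0.4$. Since $|w|\le\frac94\sigma\le9$, we obtain $|N(w)|\le\sigma/10$.

The first term on the right of \eqref{split} is thus at most $0.095$ in modulus. For the second, the expansion $C'/C=\sum_{j\text{ odd}}2/(w+25j^2\pi^2)$ gives $C'/C=\frac1{100}+O^*(|w|/30000)$. That term is therefore at most $0.005$.

(b) Differentiating $L$ with respect to $z$ gives
\[
2z\phi=\frac3z+\coth z-\frac15\tanh\frac z{10}+\frac{z\coth z-1}{z+\sinh z}.
\]
Both $\tanh\zeta$ and $\coth\zeta$ equal $1+O^*(2/(e^{2\re\zeta}-1))$ when $\re\zeta>0$. The last three terms therefore differ from $1$, $-\frac15$ and $0$ by at most $10^{-7}$, $0.0793$ and $0.0035$. These errors total less than $\frac1{12}$.
\end{proof}

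\begin{theorem}\label{main}
For all sufficiently small $\ve>0$ there are two values $D_{1,\ve}<1/2700$ and $D_{2,\ve}>3/400$ in $(10^{-7},0.1)$ at which \eqref{model} undergoes a Hopf bifurcation. At each of them the unique nonnegative steady state satisfies the spectral and transversality hypotheses of Theorem~\ref{hopf}.

Within the range $10^{-7}\le D\le0.1$, this state is linearly stable for $D<D_{1,\ve}$ and for $D>D_{2,\ve}$. It is unstable for $D_{1,\ve}<D\le1/2700$ and for $3/400\le D<D_{2,\ve}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{persist} below, it suffices to treat $\ve=0$. The values $D=1/2700$ and $D=3/400$ correspond to $\sigma=81$ and $\sigma=4$. By \eqref{kappa} and \eqref{Tbound}, no eigenvalue has $\re\lambda\ge0$ when $\sigma\ge121$. We therefore assume that $0<\sigma\le4$ or $81\le\sigma\le121$.

\medskip\noindent\emph{Step 1: a criterion for stability.}
For $w=\sigma+i\omega$ with $0\le\omega\le2\sigma$, write
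\[
L(w)-L(\sigma)=M(\omega)+iP(\omega),\qquad \nu=\frac\omega\sigma,\qquad \eta=\frac{\omega}{\sigma+10},\qquad\theta=\sqrt\sigma .
\]
Then $T(i\omega)=e^{-M-iP}$, so $M$ is the attenuation and $P$ is the phase lag. We integrate Lemma~\ref{lem}(a) along $[\sigma,w]$, and Lemma~\ref{lem}(b) along $[\theta,z]$, where $z=\theta\sqrt{1+i\nu}$. This gives
\begin{align}
M+iP&=2\log(1+i\nu)+\tfrac{12}5\log(1+i\eta)+O^*(\eta/10)&&(\sigma\le4),\label{low}\\
M+iP&=\tfrac32\log(1+i\nu)+\tfrac45(z-\theta)+O^*(|z-\theta|/12)&&(\sigma\ge81).\label{high}
\end{align}
In both cases the lemma expresses $\phi(w)$ as a sum of two terms whose arguments are within $6^\circ$ of $[-\arctan2,0]$. Hence $P'=\re\phi>0$. At $\nu=2$ the two formulas give $P<3.7$ and $P<9.35$ respectively. So $P<3\pi$ throughout.

Let $\omega(\sigma)$ be the largest $\omega\in[0,2\sigma]$ with $P(\omega)\le\pi$, and define the continuous function
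\[
F(\sigma)=\log\kappa-M(\omega(\sigma)).
\]
By \eqref{Tbound}, $M\ge\log(1+\nu^2)$. In particular $F<0$ whenever $\omega(\sigma)=2\sigma$.

Now follow the zeros of $1+kT$ in $\re\lambda\ge0$ as $k$ increases from $0$ to $\kappa$. By \eqref{Tbound} there are none for $k<1$, and they always satisfy $|\sigma+\lambda|^2<5\sigma^2$. They can therefore enter or leave only at points $\pm i\omega$ with $\omega<2\sigma$, $P(\omega)=\pi$ and $M(\omega)=\log k$. There is at most one such pair $(\omega,k)$. The zero is then simple and moves to the right, because $d\lambda/d\log k=1/\phi$. We conclude that:
\begin{itemize}
\item if $F<0$, all eigenvalues have negative real part;
\item if $F=0$, then $\pm i\omega(\sigma)$ are simple eigenvalues and all others have negative real part;
\item if $F>0$, two eigenvalues have positive real part and none is purely imaginary.
\end{itemize}
At a zero of $F$, we differentiate $L(\sigma+\lambda)=L(\sigma)+\log\kappa+i\pi$ with respect to $\sigma$. This gives $\phi(w)(1+\lambda')=q$, where
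\[
q=\phi(\sigma)+\frac{\kappa'}\kappa=\frac2\sigma+\frac{2\kappa-4}{\kappa+1}\Big(\phi(\sigma)-\frac2\sigma\Big).
\]
Consequently
\begin{equation}\label{trans}
\re\lambda'\quad\text{has the sign of}\quad q-\frac{|\phi(w)|^2}{\re\phi(w)} .
\end{equation}

\medskip\noindent\emph{Step 2: slow diffusion, $9\le\theta\le11$.}
Formula \eqref{high} gives $P<3.06$ at $\nu=\frac12$ and $P>3.24$ at $\nu=\frac34$. Thus, at $\omega=\omega(\sigma)$,
\begin{equation}\label{boxhigh}
\tfrac12<\nu<\tfrac34 .
\end{equation}
For $\theta=9$ and $\nu\le\frac34$, the same formula gives $M<1.041<\log2.85$. By \eqref{kappa}, $F(81)>0>F(121)$.

Consider a zero of $F$. Since $\kappa<3$ and $\phi(\sigma)>2/\sigma$, Lemma~\ref{lem}(b) yields
\[
\sigma q\le1+\tfrac12\sigma\phi(\sigma)\le1.75+0.221\,\theta .
\]
On the other hand, $\re z\ge\theta$ and $|z|^2\le\frac54\sigma$. Taking real parts in Lemma~\ref{lem}(b), we find
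\[
\sigma|\phi(w)|\ge\frac{\sigma}{2|z|}\Big(\frac{3\theta}{|z|^2}+\frac45-\frac1{12}\Big)\ge1.07+0.32\,\theta .
\]
As $\theta\ge9$, we have $q<|\phi(w)|$, and \eqref{trans} gives $\re\lambda'<0$. So $F$ passes from positive to negative at each of its zeros. It therefore has exactly one zero $\sigma_1\in(81,121)$, and the hypotheses of Theorem~\ref{hopf} hold there.

\medskip\noindent\emph{Step 3: fast diffusion, $\sigma\le4$.}
For $\sigma\le1$, formula \eqref{low} gives $P(2\sigma)<2.7$, so $F<0$. To treat $\sigma=4$, note that
\begin{equation}\label{W}
W:=\Big|1+\frac1S\Big|^2=1+\frac{1+2\re S}{|S|^2}.
\end{equation}
By Lemma~\ref{lem}(a) and \eqref{mono}, $W$ and $|C/S|$ decrease for $0\le\omega\le2\sigma$. Hence $M$ increases, that is, $\im\phi\le0$. At $w_0=4+\frac{27}4i$ the power series give, to four decimals,
\[
S(4)=1.8134,\quad C(4)=1.0405,\quad S(w_0)=1.3193+1.5688i,\quad C(w_0)=1.0390+0.0693i .
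\]
It follows that $\Phi(4)/\Phi(w_0)=-4.94-0.06i+O^*(0.01)$. Thus $P(\frac{27}4)>\pi$ and $M(\frac{27}4)<\log4.97$, and so $F(4)>0$.

Consider a zero of $F$. There $P=\pi$ and $M=\log\kappa$, with $4.97<\kappa<5$. Also $\nu<2$ and $\eta\le\frac27\nu$. The real and imaginary parts of \eqref{low} read
\[
\big|\log\kappa-\log(1+\nu^2)-\tfrac65\log(1+\eta^2)\big|\le\tfrac\eta{10},\qquad
\big|\pi-2\arctan\nu-\tfrac{12}5\arctan\eta\big|\le\tfrac\eta{10}.
\]
If $\nu\le1.6$, the first inequality would give $\kappa<4.8$; hence $\nu>1.6$. The second, with $\nu<2$, gives $\eta>0.38$. The first then gives $1+\nu^2<5e^{-0.123}$, so $\nu<1.85$. The second now gives $\eta>0.41$. In summary,
\begin{equation}\label{box}
1.6<\nu<1.85,\qquad0.41<\eta<0.53 .
\end{equation}
By Lemma~\ref{lem}(a),
\[
\omega\phi(w)=\frac{2\nu}{1+i\nu}+\frac{2.4\,\eta}{1+i\eta}+O^*\Big(\frac\eta{10}\Big).
\]
Put $s=-\im\phi(w)/\re\phi(w)\ge0$. Then $s<\frac54$, because \eqref{box} gives
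\[
-\im(\omega\phi)-\tfrac54\re(\omega\phi)\le\frac{2\nu(\nu-\frac54)}{1+\nu^2}-\frac{2.4\,\eta(\frac54-\eta)}{1+\eta^2}+0.17\,\eta<0.51-0.64+0.1<0 .
\]
For real $x$ we have $\re\frac{(1+is)^2}{1+ix}=1-\frac{(x-s)^2}{1+x^2}$. Since $|\phi|^2/\re\phi=\re[(1+is)^2\phi]$, it follows that
\[
\frac{\omega|\phi|^2}{\re\phi}\le2\nu+2.4\,\eta-\frac{2\nu}{1+\nu^2}(\nu-s)^2-\frac{2.4\,\eta}{1+\eta^2}(s-\eta)^2+(1+s^2)\frac\eta{10}.
\]
The coefficients of both squares exceed $0.8$, and $\nu-\eta>1$. The two subtracted terms therefore total at least $0.4$, while the last term is below $0.14$. So the right-hand side is less than $2\nu+2.4\eta-0.26$.

Finally, $(2\kappa-4)/(\kappa+1)>0.99$, and Lemma~\ref{lem}(a) on the real axis gives
\[
\omega q\ge2\nu+0.99\cdot2.3\,\eta>2\nu+2.4\,\eta-0.07 .
\]
By \eqref{trans}, $\re\lambda'>0$. As in Step 2, $F$ has exactly one zero $\sigma_2\in(1,4)$, and the hypotheses of Theorem~\ref{hopf} hold there. The critical diffusion coefficients for $\ve=0$ are $\mu/\sigma_1$ and $\mu/\sigma_2$.
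\end{proof}

We now justify the passage to a gene site of positive width.

\begin{theorem}\label{persist}
Let $I\subset(0,\infty)$ be a compact interval and let $\ve>0$ be sufficiently small. Then \eqref{abstract} has exactly one nonnegative steady state for each $\sigma\in I$, and the following hold.
\begin{itemize}
\item[(i)] On any fixed compact subset of $I$ where the problem with $\ve=0$ has no eigenvalue on the imaginary axis, the number of eigenvalues with $\re\lambda\ge0$ is unchanged.
\item[(ii)] Suppose the hypotheses of Theorem~\ref{hopf} hold for $\ve=0$ at an interior point $\sigma_c$ of $I$. Then a fixed neighbourhood of $\sigma_c$ contains exactly one value $\sigma_c^\ve$ with imaginary eigenvalues, and those hypotheses hold at $\sigma_c^\ve$. As $\ve\to0$, the quantities $\sigma_c^\ve$, $\re\lambda'$ and $b$ (with $\ell(\xi)=1$) tend to their values for $\ve=0$.
\end{itemize}
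\end{theorem}

\begin{proof}
For $\psi\in H^1$ we have $|\langle\delta^\ve-\delta^0,\psi\rangle|\le\sqrt\ve\,\|\psi'\|_{L^2}$. Thus $\delta^\ve\to\delta^0$ in the norm of $H^{-1}$, and we may treat the source $d\in H^{-1}$ as one more smooth parameter in \eqref{abstract}.

At $d=\delta^0$ the operator $\cL$ is invertible, since $1+\kappa T(0)=1+\kappa>0$. The implicit function theorem gives a locally unique smooth family of steady states $u^*(\sigma,d)$ for $\sigma\in I$ and $d$ near $\delta^0$. For $d=\delta^\ve$ these states are positive, because $f$ and the Green's function are positive.

Conversely, $0<f(p)\le1$ at any nonnegative steady state. Such states are therefore uniformly bounded in $H^1\times H^2$, and hence precompact in $X^{1/2}$. Every limit as $\ve\to0$ is the unique steady state for $\ve=0$ at the limiting value of $\sigma$. So for small $\ve$ they all belong to the family $u^*$.

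The linearisation at $u^*$ is $A+B(\sigma,d)$, where the bounded operator $B\colon X^{1/2}\to X$ depends smoothly on $(\sigma,d)$. The norm of $(\lambda-A)^{-1}\colon X\to X^{1/2}$ tends to zero as $|\lambda|\to\infty$ in $\re\lambda\ge0$. Hence the eigenvalues in that half-plane stay in a fixed disc. Off the spectrum, the Neumann series shows that the resolvent depends smoothly on $(\sigma,d)$ as a map from $X$ to $X^{1/2}$. The Riesz projections do so as well. This proves (i), and shows that a simple eigenvalue $\lambda(\sigma,d)$, its eigenvector and its projection are smooth. Part (ii) follows from the implicit function theorem for $\re\lambda(\sigma,d)=0$ and from \eqref{bdef}.
\end{proof}

\section{Stability of the Hopf Bifurcation}

For a point source the nonlinearity has one input and one output. The coefficient $b$ can therefore be read off from $T$, with no adjoint problem to solve.

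\begin{theorem}\label{stab}
For all sufficiently small $\ve>0$, the bifurcations at $D_{1,\ve}$ and $D_{2,\ve}$ are supercritical, and the bifurcating periodic orbits are orbitally asymptotically stable.
\end{theorem}

\begin{proof}
By Theorems~\ref{hopf} and~\ref{persist}, it suffices to show that $\re b<0$ at $\sigma_1$ and $\sigma_2$ when $\ve=0$. With $\beta=\kappa-2$, the Hill function satisfies
\[
\frac{f(p_*(1+y))}{f(p_*)}=1-\kappa y+\kappa\beta y^2-\kappa(\beta^2-2)y^3+O(y^4).
\]
Hence $G_2(u,u)=\kappa\beta\,\ell(u)^2v$ and $G_3(u,u,u)=-\kappa(\beta^2-2)\,\ell(u)^3v$. By \eqref{resolvent},
\[
\ell\big((\lambda-\cL)^{-1}v\big)=\frac{T(\lambda)}{1+\kappa T(\lambda)},
\]
and taking the residue at $i\omega$ gives $\ell(\Pi v)=-1/(\kappa\phi(w))$. Normalise $\ell(\xi)=1$ and put $Y=T(2i\omega)/T(i\omega)=-\kappa T(2i\omega)$. Then \eqref{bdef} becomes
\[
b=\frac{c}{\phi(w)},\qquad c=-6+\beta^2\Big(\frac{3-\kappa}{1+\kappa}+\frac{2Y}{1-Y}\Big).
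\]
With $s=-\im\phi(w)/\re\phi(w)$ as before, we must show that $\re[(1+is)c]<0$. We use subscripts $1$ and $2$ on $C$, $S$ and $W$ for their values at $\sigma+i\omega$ and $\sigma+2i\omega$. Then
\begin{equation}\label{Y}
|Y|=\frac{1+\nu^2}{1+4\nu^2}\,\Big|\frac{C_2/S_2}{C_1/S_1}\Big|\,\Big(\frac{W_2}{W_1}\Big)^{1/2}.
\end{equation}

At $\sigma_1$ we have $1<\kappa<3$, so $\beta^2<1$ and $0<(3-\kappa)/(1+\kappa)<1$. By Lemma~\ref{lem}(b) and \eqref{boxhigh}, $\arg\phi(w)$ lies between $-\arctan\nu$ and $0$. Thus $0\le s\le\frac34$. Since $|S_j|\ge S(81)>450$, formulas \eqref{mono} and \eqref{Y} give $|Y|\le\frac58\cdot\frac{451}{449}<0.63$. Therefore
\[
\re[(1+is)c]\le-5+\frac54\cdot\frac{2\cdot0.63}{0.37}<0 .
\]

At $\sigma_2$ we use \eqref{box}. By \eqref{mono} and $\pi^2<10$, both $|S_1/S_2|^2$ and the square of the middle factor in \eqref{Y} are at most $(1+\eta^2)/(1+4\eta^2)<0.7$. Lemma~\ref{lem}(a) gives $\re S_2\le\re S_1$ and $\re S_1\ge1$, while the product for $S$ gives $|S_1|^2\le|S(4+8i)|^2<5$. So \eqref{W} yields $W_2-1\le0.7\,(W_1-1)$ and $W_1\ge1.6$. Hence
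\[
|Y|^2\le\Big(\frac{3.56}{11.24}\Big)^2\cdot0.7\cdot\Big(0.7+\frac{0.3}{1.6}\Big)<\frac1{16}.
\]
Now write
\[
c=\Big(\frac{4\beta^2}{1+\kappa}-6\Big)-\beta^2\,\frac{1-3Y}{1-Y}.
\]
The first term is negative because $2<\kappa<5$. For the second, $0\le s<\frac54$ and $|Y|<\frac14$ give
\begin{align*}
|1-Y|^2\re\Big[(1+is)\frac{1-3Y}{1-Y}\Big]&=1+3|Y|^2-4\re Y+2s\im Y\\
&\ge1+3|Y|^2-\frac{\sqrt{89}}2\,|Y|\ \ge\ \frac{19-2\sqrt{89}}{16}>0 .
\end{align*}
Thus $\re[(1+is)c]<0$ at $\sigma_2$ as well.
\end{proof}

\section{Discussion and Conclusions}

We have proved the two bifurcation theorems of \cite{CPS} for the same model and parameter values. The only numerical inputs are values of elementary functions at explicit points. The critical values computed in \cite{CPS}, $D\approx3.117\times10^{-4}$ and $D\approx7.885\times10^{-3}$, correspond to $(\sigma,\nu)\approx(96.2,\,0.59)$ and $(3.80,\,1.71)$. These lie in the ranges obtained above. Theorem~\ref{main} identifies our two bifurcation points as the smallest and largest values of $D$ at which stability changes. The computations in \cite{CPS} also indicate that the steady state stays unstable throughout $1/2700<D<3/400$. That observation is not part of either theorem, and we have not proved it.

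The proof also explains why there are two thresholds. When diffusion is slow, little protein returns to the gene site, and the gain $\kappa$ is too small to sustain an oscillation. When diffusion is fast, the gain is close to the Hill coefficient $5$, but the phase lag reaches $\pi$ only at frequencies that are too strongly attenuated. Oscillations set in where the journey through the cell supplies half a period of lag and still returns a strong enough signal.

\end{document}
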